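\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\def\Bb{{\mathbf B}}
\def\Gb{{\mathbf G}}
\def\Lb{{\mathbf L}}
\def\Pb{{\mathbf P}}
\def\Tb{{\mathbf T}}
\def\Ub{{\mathbf U}}
\def\Vb{{\mathbf V}}
\def\Xb{{\mathbf X}}
\def\Yb{{\mathbf Y}}
\def\Zb{{\mathbf Z}}
\def\FM{{\mathbb F}}
\def\QM{{\mathbb Q}}
\def\ZM{{\mathbb Z}}
\def\Gm{{\mathbb G_m}}
\def\AC{{\mathcal A}}
\def\FC{{\mathcal F}}
\def\GC{{\mathcal G}}
\def\HC{{\mathcal H}}
\def\KC{{\mathcal K}}
\def\LC{{\mathcal L}}
\def\EC{{\mathcal E}}
\def\lG{{\mathfrak l}}
\def\RRR{{\mathrm R}}
\def\Hom{\operatorname{Hom}}
\def\pr{\operatorname{pr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Clean extensions and Deligne--Lusztig varieties}
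\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The irreducible characters of a finite reductive group fall into series,
indexed by the semisimple classes of the dual group. When the centralizer of a
semisimple element $s$ lies in a Levi subgroup, Lusztig induction matches the
series of $s$ for the dual Levi subgroup with the series of $s$ for the whole
group. Given a prime $\ell$ other than the defining characteristic, Brou\'e
and Michel \cite{BM} assembled the series into unions of $\ell$-blocks, and
Brou\'e \cite{Br} conjectured that the matching comes from a Morita
equivalence. He reduced this to geometry. If $j:\Xb\to\Gb/\Pb$ is the
inclusion of a parabolic Deligne--Lusztig variety in its flag variety, certain
local systems $\FC$ on $\Xb$ must be \emph{clean}, in the sense that
$j_!\FC\to\RRR j_*\FC$ is an isomorphism. Deligne and Lusztig \cite{DL} had
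treated Borel subgroups. The general case is the main theorem of Bonnaf\'e and
Rouquier \cite[th\'eor\`emes 10.7 and 11.7]{BR}.

The purpose of this paper is to give a short proof of that theorem
(Theorem \ref{main}) and of the Morita equivalence
\cite[th\'eor\`emes B and B$'$]{BR} (Theorem \ref{morita}), under the original
hypotheses.

\smallskip
The local system attached to a simple module of the Levi subgroup can be
wildly ramified, and is hard to study directly. One does have access to the
complexes obtained by pushing forward rank one local systems from the full
flag variety. Character theory shows that the local system we want occurs in
the cohomology of such a complex, but in characteristic $\ell$ it gives only a
\emph{subquotient}. Bonnaf\'e and Rouquier bridge this gap by proving that
Deligne--Lusztig complexes generate the category of perfect complexes, series
by series. For this they glue coverings over Demazure compactifications,
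compute all the higher direct images at infinity, and prove a modular
orthogonality theorem \cite[\S 4.4 and \S\S 5--9]{BR}.

\smallskip
Our observation is that a subquotient is enough. The immersion $j$ is an
affine morphism (Lemma \ref{affine}), and along an affine immersion cleanness
passes to subquotients (Proposition \ref{subquotient}). This follows in a few
lines from two general theorems on \'etale sheaves, those of Artin and Laumon,
which are stated in the appendix (\S\ref{appendix}).

\smallskip
Once generation is no longer needed, all we have to know about the rank one
local systems is where their direct images vanish. We find this by letting a
one-parameter group act on $\Gb$ (\S\ref{monodromy}), with no resolution of
singularities and no change of the centre of $\Gb$. The main results follow in
\S\ref{functors}. No result of \cite{BR} is used. The generation theorem
\cite[th\'eor\`eme A]{BR}, which has other applications, is bypassed and is
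not reproved here.

\smallskip
We keep from \cite{BR} the idea of descending from the full flag variety by
proper base change. The passage from cleanness to the Morita equivalence
follows Haastert \cite{Ha}, Brou\'e \cite{Br} and \cite{BR}. The proof of
Bonnaf\'e and Rouquier is expounded in \cite[Chapters 10--12]{CE} and extended
in \cite{BDR}. Eteve \cite{E2} has constructed a Jordan decomposition for
arbitrary $s$, when $\ell$ is not a torsion prime for the dual group, by
taking categorical traces of an endoscopic equivalence of Hecke categories.
Perverse sheaves have been used in this setting before: Lusztig \cite{Lu3}
studies, in characteristic zero, the constituents of the direct images just
mentioned, and Eteve \cite{E1} exploits the affineness of the Bruhat strata
with modular coefficients. The sources of individual arguments are given in
the remarks which follow them.

\section{General notation}

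\subsection{Rings}
Let $p$ and $\ell$ be distinct primes. Varieties are quasi-projective over
$\overline{\FM}_p$. Let $K$ be a finite extension of $\QM_\ell$ with enough
roots of unity for all the finite groups considered. Let $R$ be its ring of
integers, $\lG$ the maximal ideal and $k=R/\lG$. The letter $\Lambda$ stands
for $K$, $R$ or $R/\lG^n$. Modules are finitely generated. The statements of
\cite{BR} for an infinite algebraic extension $K$ follow by extension of
scalars.

\subsection{Sheaves}
A complex on a variety is an object of the bounded constructible derived
category of $\Lambda$-sheaves. We write $H^i(\Yb)$ and $H^i_c(\Yb)$ for
cohomology with coefficients in $\Lambda$; groups act on it by transport of
structure. Immersions are locally closed. Perverse sheaves are taken for the
middle perversity, and appear only when $\Lambda$ is a field. We use freely
proper and smooth base change, Poincar\'e duality, and the compatibility of
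direct images with derived change of coefficients.

\section{Coverings and clean extensions}

\subsection{Definitions}\label{definitions}
Let $H$ be a finite group and $\pi:\Yb\to\Xb$ a right $H$-torsor. For a
$\Lambda H$-module $M$, put
$$\FC(M)=\pi_*\Lambda\otimes_{\Lambda H}M.$$
This is an exact functor to local systems on $\Xb$. For a central idempotent
$e$ of $\Lambda H$, we have $H^i(\Xb,\FC(\Lambda He))=H^i(\Yb)e$, and likewise
with compact supports.

Let $j:\Xb\to\Zb$ be an immersion. A complex $C$ on $\Xb$ is \emph{clean} if
the canonical map $j_!C\to\RRR j_*C$ is an isomorphism. Equivalently, the
stalks of $\RRR j_*C$ vanish at all closed points outside $\Xb$. If two terms
of a distinguished triangle are clean, so is the third. The notion is
unchanged if $\Zb$ is replaced by a closed subvariety containing $\Xb$.

\subsection{Subquotients}

\begin{prop}\label{subquotient}
Assume that $\Lambda$ is a field, that $\Xb$ is smooth of pure dimension $d$
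and that $j$ is an affine morphism. Let $C$ be a clean complex such that, for
every $i$, we have $\HC^i(C)\simeq\FC(M^i)$ for a $\Lambda H$-module $M^i$.
Then $\FC(S)$ is clean for every subquotient $S$ of one of the $M^i$.
\end{prop}

\begin{proof}
By Theorem \ref{artin} (2), the functors $j_!$ and $\RRR j_*$ are exact for
the perverse $t$-structures. The cohomology sheaves of $C$ are local systems
on a smooth variety, so ${}^p\HC^{i+d}(C)\simeq\FC(M^i)[d]$. Applying
${}^p\HC^{i+d}$ to the isomorphism $j_!C\to\RRR j_*C$ shows that $\FC(M^i)$ is
clean.

It remains to prove that if $\FC(M)$ is clean and $M'\subset M$, then
$\FC(M')$ is clean; the same then holds for $\FC(M/M')$. Consider the
commutative square of perverse sheaves
$$\xymatrix{
j_!\FC(M')[d]\ar[r]\ar[d]_{\varphi} & j_!\FC(M)[d]\ar[d]^{\wr}\\
\RRR j_*\FC(M')[d]\ar[r] & \RRR j_*\FC(M)[d].
}$$
The top arrow is a monomorphism, hence so is $\varphi$. The cone $D$ of
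$\varphi$ is therefore a perverse sheaf. By Theorem \ref{laumon}, every stalk
of $D$ has Euler characteristic zero. But a non-zero perverse sheaf restricts,
on a suitable smooth open subset of its support, to a non-zero local system
placed in a single degree. Hence $D=0$.
\end{proof}

\begin{rem}
When the complement of $\Xb$ is the zero locus of a function, this principle is
familiar from Beilinson's work \cite{Be}: a perverse sheaf is clean exactly
when its unipotent nearby cycles vanish, and these form an exact functor.
\end{rem}

\section{Preliminaries on finite reductive groups}

Let $\Gb$ be a connected reductive group and $F$ an isogeny of $\Gb$, some
power of which is a Frobenius endomorphism. Let $(\Gb^*,F^*)$ be dual to
$(\Gb,F)$. The Lang map $\LC:\Gb\to\Gb$, $g\mapsto g^{-1}F(g)$ is finite and
\'etale.

\subsection{Deligne--Lusztig varieties}\label{varieties}
Let $\Pb$ be a parabolic subgroup, with unipotent radical $\Vb$ and with an
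$F$-stable Levi complement $\Lb$. Put $\Pb'=F(\Pb)$, $\Vb'=F(\Vb)$ and
$d=\dim\Vb-\dim(\Vb\cap\Vb')$. Define
$$\Yb_\Pb=\{g\Vb\in\Gb/\Vb\mid\LC(g)\in\Vb\Vb'\},\qquad
\Xb_\Pb=\{g\Pb\in\Gb/\Pb\mid\LC(g)\in\Pb\Pb'\}.$$
These varieties are smooth of pure dimension $d$, the group $\Gb^F$ acts on
them on the left, and the projection $\pi:\Yb_\Pb\to\Xb_\Pb$ is a right
$\Lb^F$-torsor. We write $\FC_\Pb$ for the corresponding functor of
\S\ref{definitions}, $j_\Pb:\Xb_\Pb\to\Gb/\Pb$ for the inclusion and
$\rho:\Gb\to\Gb/\Pb$ for the projection. Thus
$\rho^{-1}(\Xb_\Pb)=\LC^{-1}(\Pb\Pb')$. Lusztig induction $R_\Lb^\Gb$ sends
the character of a $K\Lb^F$-module $E$ to that of
$\sum_i(-1)^iH^i_c(\Yb_\Pb,K)\otimes_{K\Lb^F}E$.

\begin{lem}\label{affine}
With this notation, the following hold.
\begin{enumerate}
\item The variety $\Pb\Pb'=\Vb\Lb\Vb'$ is affine, and $vlv'\mapsto l$ defines
a morphism $\lambda:\Pb\Pb'\to\Lb$.
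\item The immersion $j_\Pb$ is an affine morphism.
\item The pullback of the torsor $\pi$ to $\rho^{-1}(\Xb_\Pb)$ is also the
pullback by $\lambda\circ\LC$ of the $\Lb^F$-torsor $\Lb\to\Lb$,
$l\mapsto lF(l)^{-1}$.
\item The variety $\Yb_\Pb$ is quasi-affine.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Vb''$ be the unipotent radical of the parabolic subgroup opposite to
$\Pb'$ with respect to $\Lb$. Multiplication
$\Vb''\times\Lb\times\Vb'\to\Gb$ is an open immersion. Sorting root subgroups
gives $\Vb=(\Vb\cap\Vb'')(\Vb\cap\Vb')$, and $\Lb$ normalizes both factors. So
multiplication identifies $\Pb\Pb'$ with $(\Vb\cap\Vb'')\times\Lb\times\Vb'$,
which proves (1).

The base change of $j_\Pb$ by the faithfully flat map $\rho$ is
$\LC^{-1}(\Pb\Pb')\to\Gb$. By (1) this is a morphism between affine varieties,
whence (2).

For $g\in\rho^{-1}(\Xb_\Pb)$ and $l\in\Lb$, we have $gl\Vb\in\Yb_\Pb$ if and
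only if $l^{-1}\LC(g)F(l)\in\Vb\Vb'$, that is, if and only if
$\lambda(\LC(g))=lF(l)^{-1}$. This gives (3).

By Chevalley's construction of quotients, there are a representation $E$ of
$\Gb$ and a vector $e$ such that $g\Vb\mapsto[ge]$ is an immersion of
$\Gb/\Vb$ in the space of lines of $E$. The unipotent group $\Vb$ fixes $e$,
so this immersion lifts to an immersion $g\Vb\mapsto ge$ in $E$. This proves
(4).
\end{proof}

\subsection{Tori and characters}\label{tori}
Let $\Tb$ be an $F$-stable maximal torus of $\Gb$, with cocharacter lattice
$Y(\Tb)$, root system $\Phi$ and Weyl group $W$. Choose $m\ge1$ such that
$F^m$ acts on $\Tb$ as $t\mapsto t^Q$, for a power $Q$ of $p$, and choose a
generator $\zeta$ of $\FM_Q^\times$. Define a homomorphism
$N:Y(\Tb)\to\Tb^F$ by
$$N(\mu)=\tilde\mu(\zeta),\quad\text{where}\quad
\tilde\mu(z)=\mu(z)F(\mu(z))\cdots F^{m-1}(\mu(z)).$$
For a character $\theta:\Tb^F\to\Lambda^\times$, put
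$$W_\theta=\langle s_\alpha\mid\alpha\in\Phi,\
\theta(N(\alpha^\vee))=1\rangle\subset W.$$
This group is always computed in $\Gb$, even when $\Tb$ is viewed as a torus
of $\Lb$. We also write $\theta$ for the rank one module it defines.

\subsection{Rational series}\label{series}
We need the following classical facts on ordinary characters.

\begin{itemize}
\item[(S1)] The $\Gb^F$-classes of pairs $(\Tb,\theta)$, with
$\theta:\Tb^F\to K^\times$, correspond to the $\Gb^{*F^*}$-classes of pairs
$(\Tb^*,t)$, with $t\in\Tb^{*F^*}$. Here $\Tb^*$ is dual to $\Tb$, the map
$\theta\mapsto t$ is a group isomorphism, and $\theta(N(\mu))$ has the same
order as $\mu(t)$ for $\mu\in Y(\Tb)=X(\Tb^*)$ \cite[Chapter 13]{DM}. Let
$\EC(\Gb^F,t)$ be the set of irreducible constituents of the
$R_\Tb^\Gb(\theta)$ attached to the class of $t$. As $t$ runs over the
semisimple classes of $\Gb^{*F^*}$, these sets partition the irreducible
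characters of $\Gb^F$ \cite[Theorem 2.6.2]{GM}.

\item[(S2)] Every class function supported on the semisimple elements, and in
particular the regular character, is a linear combination of the
$R_\Tb^\Gb(\theta)$ \cite[Proposition 7.5]{DL}.

\item[(S3)] (Lusztig) Let $\Lb^*$ be an $F^*$-stable Levi subgroup of $\Gb^*$
dual to $\Lb$, and let $t\in\Lb^{*F^*}$ be semisimple with
$C_{\Gb^*}(t)\subset\Lb^*$. Then $R_\Lb^\Gb$ induces, up to sign, a bijection
$\EC(\Lb^F,t)\to\EC(\Gb^F,t)$ (see \cite[Theorem 3.3.22]{GM} or
\cite[Theorem 8.27]{CE}).
\end{itemize}

For a semisimple element $t$, put $t_\Lambda=t$ if $\Lambda=K$, and let
$t_\Lambda$ be the $\ell'$-part of $t$ otherwise. Let $s\in\Gb^{*F^*}$ be
semisimple, of order invertible in $\Lambda$. Denote by
$e_s^{\Gb^F}\in K\Gb^F$ the sum of the primitive central idempotents of the
characters in $\bigcup_{t_\Lambda=s}\EC(\Gb^F,t)$. When $\Lambda\neq K$, it
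lies in $R\Gb^F$ \cite[th\'eor\`eme 2.2]{BM}. In all cases it thus defines a
central idempotent of $\Lambda\Gb^F$.

\begin{rem}
The argument of Brou\'e and Michel covers the Suzuki and Ree groups too; we
recall it. Let $\gamma$ be $|\Gb^F|_\ell$ times the indicator function of the
$\ell'$-elements, and $\gamma'$ be $|\Gb^F|_{\ell'}$ times that of the
$\ell$-elements. Then $\gamma\gamma'$ is the regular character, and $\gamma'$
is a virtual character by Brauer's characterization of characters. Let $\pr$
be the projection on class functions defined by $e_s^{\Gb^F}$. The character
formula \cite[Theorem 4.2]{DL} gives
$\gamma R_\Tb^\Gb(\theta)=R_\Tb^\Gb(\gamma\theta)$, and $\gamma\theta$ is a
combination of characters with the same $\ell'$-part as $\theta$. Applying
(S2) to $\gamma'$, we get $\pr(\gamma\gamma')=\gamma\pr(\gamma')$. This
function has values in $|\Gb^F|R$, as required.
\end{rem}

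\section{Monodromy}\label{monodromy}

\emph{In this section, $\Lambda$ is a field.} We keep the notation of
\S\ref{tori} and fix $\theta:\Tb^F\to\Lambda^\times$. Let $\KC$ be the rank
one local system on $\Tb$ attached to $\theta$ by the $\Tb^F$-torsor
$t\mapsto tF(t)^{-1}$. As this map is a homomorphism, the pullback of $\KC$
under multiplication $\Tb\times\Tb\to\Tb$ is $\KC\boxtimes\KC$.

The coweight lattice $\Hom(\ZM\Phi,\ZM)$ is the cocharacter lattice of the
maximal torus of the adjoint group. For a coweight $\nu$ and for $w\in W$, the
difference $w\nu-\nu$ lies in the coroot lattice $\ZM\Phi^\vee$. We view it as
an element of $Y(\Tb)$.

\begin{lem}\label{weyl}
Let $w\in W$. If the local system $(w\nu-\nu)^*\KC$ on $\Gm$ is constant for
every coweight $\nu$, then $w\in W_\theta$.
\end{lem}

\begin{proof}
For $\mu\in Y(\Tb)$, we have
$\tilde\mu(z)F(\tilde\mu(z))^{-1}=\mu(z^{1-Q})$. So $\mu^*\KC$ is attached to
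the character $\theta\circ\tilde\mu$ by the connected $\FM_Q^\times$-torsor
$z\mapsto z^{1-Q}$. It is constant only if $\theta(N(\mu))=1$.

Embed the finite cyclic group $\theta(\Tb^F)$ in $\QM/\ZM$, and lift the
restriction of $\theta\circ N$ to $\ZM\Phi^\vee$ to an element
$\xi\in\Hom(\ZM\Phi^\vee,\QM)=\QM\Phi$. By hypothesis,
$\langle w^{-1}\xi-\xi,\nu\rangle=\langle\xi,w\nu-\nu\rangle$ is an integer
for every coweight $\nu$. Hence $w^{-1}\xi-\xi\in\ZM\Phi$, and $w^{-1}$ is the
linear part of an element of $\ZM\Phi\rtimes W$ which fixes $\xi$.

The group $\ZM\Phi\rtimes W$ is the affine Weyl group with reflecting
hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle=n$, for $\alpha\in\Phi$ and
$n\in\ZM$. The stabilizer of a point is generated by the reflections which fix
it \cite[VI, \S2.1 and V, \S3.3]{Bou}. So $w$ is a product of reflections
$s_\alpha$ with $\langle\xi,\alpha^\vee\rangle\in\ZM$, that is, with
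$\theta(N(\alpha^\vee))=1$.
\end{proof}

Let $\Bb=\Tb\Ub$ be a Borel subgroup containing $\Tb$. We apply the notation
of \S\ref{varieties} to $\Pb=\Bb$.

\begin{prop}\label{support}
If the stalk of $\RRR(j_\Bb)_*\FC_\Bb(\theta)$ at $g\Bb$ is non-zero, then
$\LC(g)\in\Bb W_\theta\Bb'$.
\end{prop}

\begin{proof}
Let $u:\Bb\Bb'\to\Gb$ be the inclusion and put $\AC=\RRR u_*\lambda^*\KC$. The
maps $\rho$ and $\LC$ are smooth, so Lemma \ref{affine} (3) and smooth base
change give
$$\rho^*\RRR(j_\Bb)_*\FC_\Bb(\theta)\simeq\LC^*\AC.$$
Left translations by $\Ub$ and right translations by $\Ub'$ preserve
$\Bb\Bb'$ and $\lambda$, hence the isomorphism class of $\AC$. Moreover
$\Gb=\Ub N_\Gb(\Tb)\Ub'$ by the Bruhat decomposition. It is therefore enough
to take $n\in N_\Gb(\Tb)$ with $\AC_n\neq0$ and to show that its image $w$ in
$W$ lies in $W_\theta$.

Let $\nu$ be a coweight. For $z\in\Gm$, let $c_z$ be the automorphism of $\Gb$
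given by conjugation by the element $\nu(z)$ of the adjoint group. It fixes
$\Tb$ pointwise and stabilizes $\Ub$ and $\Ub'$. The map
$\mu:z\mapsto n\,c_z(n)^{-1}$ is a cocharacter of $\Tb\cap[\Gb,\Gb]$, and
computing its image in the adjoint group shows that $\mu=w\nu-\nu$. Consider
$$a:\Gm\times\Gb\longrightarrow\Gb,\qquad(z,x)\longmapsto\mu(z)c_z(x).$$
This map is smooth, being an automorphism of $\Gm\times\Gb$ followed by the
projection. We have $a^{-1}(\Bb\Bb')=\Gm\times\Bb\Bb'$ and
$$a(z,n)=n,\qquad\lambda(a(z,x))=\mu(z)\lambda(x)\quad\text{for }x\in\Bb\Bb'.$$
Smooth base change, and the projection formula for the local system
$\mu^*\KC$, now give
$$a^*\AC\simeq\RRR(\mathrm{id}\times u)_*(\mu^*\KC\boxtimes\lambda^*\KC)
\simeq\mu^*\KC\boxtimes\AC.$$
Restrict to $\Gm\times\{n\}$, on which $a$ is constant. We find that
$\mu^*\KC\otimes H^i(\AC_n)$ is a constant sheaf for every $i$. As
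$\AC_n\neq0$, the local system $\mu^*\KC$ is constant. This holds for every
$\nu$, so $w\in W_\theta$ by Lemma \ref{weyl}.
\end{proof}

\begin{rem}
Proposition \ref{support} is a form of the ramification result of Deligne and
Lusztig \cite[\S9]{DL}, which they obtain on a smooth compactification.
Testing a stalk against the stabilizer of the point is the usual method for
monodromic sheaves (see \cite[Chapter 1]{Lu2} and \cite{LY}), whose relation
to Deligne--Lusztig varieties is developed in \cite{E1}. The affine Weyl group
argument is the one behind Steinberg's theorem on connected centralizers;
compare \cite[Theorem 5.13]{DL}.
\end{rem}

\section{Lusztig functors}\label{functors}

We fix $\Pb=\Lb\Vb$ as in \S\ref{varieties}, an $F^*$-stable Levi subgroup
$\Lb^*$ of $\Gb^*$ dual to $\Lb$, and a semisimple element $s\in\Lb^{*F^*}$ of
order invertible in $\Lambda$. We put $e=e_s^{\Lb^F}$.

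\subsection{Transitivity and composition factors}
\emph{In this subsection, $\Lambda$ is a field.} Let $\Tb$ be an $F$-stable
maximal torus of $\Lb$, and let $W_\Lb\subset W$ be the Weyl group of $\Lb$.
Choose a Borel subgroup $\Bb_\Lb=\Tb\Ub_\Lb$ of $\Lb$ and put
$\Bb=\Bb_\Lb\Vb$. A superscript $\Lb$ indicates that a construction of
\S\ref{varieties} is carried out in $\Lb$. For
$\theta:\Tb^F\to\Lambda^\times$, consider the $\Lambda\Lb^F$-modules
$$M^i(\Tb,\theta)=H^i\bigl(\Xb^\Lb_{\Bb_\Lb},\FC^\Lb_{\Bb_\Lb}(\theta)\bigr).$$
The projection $\bar\tau:\Gb/\Bb\to\Gb/\Pb$ restricts to a map
$\tau:\Xb_\Bb\to\Xb_\Pb$.

\begin{lem}\label{transitivity}
For every $i$, we have
$\RRR^i\tau_*\FC_\Bb(\theta)\simeq\FC_\Pb(M^i(\Tb,\theta))$.
\end{lem}

\begin{proof}
The map $(g\Vb,h\Ub_\Lb)\mapsto gh\Ub$ induces a $\Tb^F$-equivariant
isomorphism $\Yb_\Pb\times_{\Lb^F}\Yb^\Lb_{\Bb_\Lb}\simeq\Yb_\Bb$
\cite[Lemma 3]{Lu1}. Dividing by $\Tb^F$, we obtain a cartesian square
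$$\xymatrix{
\Yb_\Pb\times\Xb^\Lb_{\Bb_\Lb}\ar[r]\ar[d]_{\pr_1} & \Xb_\Bb\ar[d]^{\tau}\\
\Yb_\Pb\ar[r]^{\pi} & \Xb_\Pb
}$$
whose rows are $\Lb^F$-torsors. The pullback of $\FC_\Bb(\theta)$ by the top
row is $\pr_2^*\FC^\Lb_{\Bb_\Lb}(\theta)$, equivariantly for $\Lb^F$. By
smooth base change, $\pi^*\RRR^i\tau_*\FC_\Bb(\theta)$ is the constant sheaf
$M^i(\Tb,\theta)$, with its natural action of $\Lb^F$. The lemma follows by
descent along $\pi$.
\end{proof}

\begin{lem}\label{occurs}
Assume that $C^\circ_{\Gb^*}(s)\subset\Lb^*$. Every simple
$\Lambda\Lb^Fe$-module is a composition factor of some $M^i(\Tb,\theta)$ with
$W_\theta\subset W_\Lb$.
\end{lem}

\begin{proof}
By (S1) and (S2), the character of $K\Lb^Fe$ is a linear combination of
virtual characters $R_\Tb^\Lb(\eta)$, where $(\Tb,\eta)$ corresponds in
$\Lb^*$ to a pair $(\Tb^*,t)$ with $t_\Lambda=s$. For such a pair, let
$\theta=\eta$ if $\Lambda=K$, and let $\theta$ be the reduction of $\eta$
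modulo $\lG$ if $\Lambda=k$. Then $\theta(N(\alpha^\vee))$ has the same order
as $\alpha^\vee(s)$. It is trivial exactly when $\alpha^\vee$ is a root of
$C^\circ_{\Gb^*}(s)$, so $W_\theta\subset W_\Lb$.

The Lefschetz numbers of the elements of $\Lb^F\times\Tb^F$ on
$\Yb^\Lb_{\Bb_\Lb}$ are integers \cite[Proposition 3.3]{DL}. By Poincar\'e
duality, they are therefore the same with or without compact supports.
Consequently $\sum_i(-1)^i[M^i(\Tb,\theta)]$ equals $R_\Tb^\Lb(\eta)$ if
$\Lambda=K$, and equals its image under the decomposition map if $\Lambda=k$.

The class of the module $\Lambda\Lb^Fe$ is thus a linear combination of
classes $[M^i(\Tb,\theta)]$ with $W_\theta\subset W_\Lb$. Every simple
$\Lambda\Lb^Fe$-module occurs in $\Lambda\Lb^Fe$, hence in one of these
modules.
\end{proof}

\subsection{Cleanness and concentration}
We can now prove the main theorem of \cite{BR}. It is stated there for
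$M=\Lambda\Lb^Fe$, on the closure of $\Xb_\Pb$ in $\Gb/\Pb$.

\begin{theo}[Bonnaf\'e--Rouquier]\label{main}
Assume that $C^\circ_{\Gb^*}(s)\subset\Lb^*$. For every
$\Lambda\Lb^Fe$-module $M$, the canonical map
$$(j_\Pb)_!\FC_\Pb(M)\longrightarrow\RRR(j_\Pb)_*\FC_\Pb(M)$$
is an isomorphism.
\end{theo}

\begin{proof}
Suppose first that $\Lambda$ is a field and that $M$ is simple. Choose
$(\Tb,\theta)$ for $M$ as in Lemma \ref{occurs}, and put
$C=\RRR\tau_*\FC_\Bb(\theta)$. Since $j_\Pb\tau=\bar\tau j_\Bb$, we have
$$\RRR(j_\Pb)_*C\simeq\RRR\bar\tau_*\RRR(j_\Bb)_*\FC_\Bb(\theta).$$
The inclusion $W_\theta\subset W_\Lb$ gives $\Bb W_\theta\Bb'\subset\Pb\Pb'$.
By Proposition \ref{support}, the complex $\RRR(j_\Bb)_*\FC_\Bb(\theta)$
vanishes on every fibre of $\bar\tau$ above a point outside $\Xb_\Pb$. Proper
base change shows that $C$ is clean. Now $j_\Pb$ is affine
(Lemma \ref{affine}), and $\HC^i(C)\simeq\FC_\Pb(M^i(\Tb,\theta))$ for all $i$
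(Lemma \ref{transitivity}). So $\FC_\Pb(M)$ is clean by
Proposition \ref{subquotient}.

Cleanness is stable under extensions, so the theorem holds for all modules of
finite length, whatever $\Lambda$ is. It remains to treat the case where
$\Lambda=R$ and $M$ is free over $R$. A stalk of $\RRR(j_\Pb)_*\FC_\Pb(M)$
outside $\Xb_\Pb$ is then a perfect complex of $R$-modules. Its derived
reduction modulo $\lG$ is the corresponding stalk for $M/\lG M$, which is
zero. It vanishes by Nakayama's lemma.
\end{proof}

\begin{coro}\label{concentration}
Assume that $C^\circ_{\Gb^*}(s)\subset\Lb^*$. Then $H^i_c(\Yb_\Pb)e=0$ for
$i\neq d$. The bimodule $H^d_c(\Yb_\Pb)e$ is free over $\Lambda$, and
projective over $\Lambda\Gb^F$ and over $\Lambda\Lb^F$.
\end{coro}

\begin{proof}
Since $\Gb/\Pb$ is projective, Theorem \ref{main} for $M=\Lambda\Lb^Fe$ shows
that $H^i_c(\Yb_\Pb)e\to H^i(\Yb_\Pb)e$ is an isomorphism. If $\Lambda$ is a
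field and $i\neq d$, this map is zero by Lemmas \ref{affine} (4) and
\ref{quasiaffine}. This proves the vanishing over a field.

The group $\Lb^F$ acts freely on $\Yb_\Pb$, and the stabilizers
$\Gb^F\cap g\Vb g^{-1}$ in $\Gb^F$ are $p$-groups. By Theorem \ref{perfect},
the complex $\RRR\Gamma_c(\Yb_\Pb)e$ is perfect over $\Lambda\Gb^F$ and over
$\Lambda\Lb^F$, hence over $\Lambda$. For $\Lambda\neq K$, its derived
reduction modulo $\lG$ is concentrated in degree $d$. Its own cohomology is
therefore concentrated in degree $d$ and free over $\Lambda$. Finally, a
$\Lambda$-free module of finite projective dimension over the algebra of a
finite group is projective.
\end{proof}

\subsection{Morita equivalence}
The last step is due to Brou\'e, and rests on the following algebraic
criterion \cite[th\'eor\`eme 2.4]{Br}. Let $A$ and $A'$ be sums of blocks of
finite group algebras over $R$, and let $M$ be an $(A,A')$-bimodule which is
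projective on each side. If $K\otimes M$ induces a Morita equivalence between
$K\otimes A$ and $K\otimes A'$, then $M$ induces one between $A$ and $A'$.

\begin{theo}[Bonnaf\'e--Rouquier]\label{morita}
Assume that $C_{\Gb^*}(s)\subset\Lb^*$. Then
$\RRR\Gamma_c(\Yb_\Pb)e_s^{\Lb^F}$ has cohomology only in degree $d$, and the
bimodule $H^d_c(\Yb_\Pb)e_s^{\Lb^F}$ induces a Morita equivalence between
$\Lambda\Gb^Fe_s^{\Gb^F}$ and $\Lambda\Lb^Fe_s^{\Lb^F}$.
\end{theo}

\begin{proof}
Corollary \ref{concentration} gives the first assertion. It also shows that
$M=H^d_c(\Yb_\Pb)e$ is compatible with reduction modulo $\lG^n$, so we may
assume that $\Lambda$ is $K$ or $R$.

A semisimple element $t\in\Gb^{*F^*}$ with $t_\Lambda=s$ satisfies
$t\in C_{\Gb^*}(t)\subset C_{\Gb^*}(s)\subset\Lb^*$. An element which
conjugates one such $t$ to another centralizes $s$. So two of them are
conjugate under $\Gb^{*F^*}$ if and only if they are conjugate under
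$\Lb^{*F^*}$. By (S3), it follows that $R_\Lb^\Gb$ induces, up to signs, a
bijection from the irreducible characters of $K\Lb^Fe$ to those of
$K\Gb^Fe_s^{\Gb^F}$.

Put $M_K=K\otimes_\Lambda M$. By concentration, the functor
$M_K\otimes_{K\Lb^F}-$ acts on the characters of $K\Lb^Fe$ as
$(-1)^dR_\Lb^\Gb$. It therefore sends the simple $K\Lb^Fe$-modules bijectively
to the simple $K\Gb^Fe_s^{\Gb^F}$-modules. Both algebras are split semisimple,
so $M_K$ induces a Morita equivalence between them. If $\Lambda=R$, then
$e_s^{\Gb^F}$ acts as the identity on $M$, because $M$ is torsion-free. As $M$
is projective on each side, Brou\'e's criterion completes the proof.
\end{proof}

\subsection{Jordan decomposition}
We also recover \cite[th\'eor\`eme 11.8]{BR}. When $s$ is central in $\Lb^*$,
it defines a linear character $\hat s$ of $\Lb^F$, and multiplication by
$\hat s$ takes $\EC(\Lb^F,t)$ to $\EC(\Lb^F,st)$ \cite[Proposition 13.30]{DM}.
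Composing this twist with Theorem \ref{morita} gives the following.

\begin{coro}
If $C_{\Gb^*}(s)=\Lb^*$, then
$H^d_c(\Yb_\Pb)\otimes_{\Lambda\Lb^F}(\hat s\otimes_\Lambda-)$ is an
equivalence from $\Lambda\Lb^Fe_1^{\Lb^F}$-modules to
$\Lambda\Gb^Fe_s^{\Gb^F}$-modules.
\end{coro}

\section{Appendix: geometric results}\label{appendix}

We state the three general theorems used above, and prove a lemma on
quasi-affine varieties.

\subsection{Affine morphisms, Euler characteristics, perfect complexes}

\begin{theo}[Artin]\label{artin}
Assume that $\Lambda$ is a field.
\begin{enumerate}
\item If $\GC$ is a constructible sheaf on an affine variety $\Zb$, then
$H^i(\Zb,\GC)=0$ for $i>\dim\Zb$.
\item If $j$ is an affine immersion, then $j_!$ and $\RRR j_*$ are exact for
the perverse $t$-structures.
\end{enumerate}
\end{theo}

See \cite[XIV, corollaire 3.2]{SGA4} for (1) and \cite[corollaire 4.1.3]{BBD}
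for (2).

\begin{theo}[Laumon]\label{laumon}
Assume that $\Lambda$ is a field. Let $f:\Xb\to\Zb$ be a morphism of varieties
and $C$ a complex on $\Xb$. At every point of $\Zb$, the stalks of $\RRR f_!C$
and of $\RRR f_*C$ have the same Euler characteristic.
\end{theo}

For $\Lambda=K$ this follows from \cite[1.1]{La}. For $\Lambda=k$, see
\cite{IZ} or \cite[Theorem 9.2]{Zh}. We use it only for sheaves $\FC(M)$, and
for these the second case is immediate from the first. Indeed, by Brauer's
theorem the class of a $kH$-module is an integral combination of reductions of
$RH$-lattices, and a perfect complex of $R$-modules has the same Euler
characteristic over $K$ and over $k$.

\begin{theo}[{\cite[\S3]{DL}, \cite{Ri}}]\label{perfect}
If a finite group $H$ acts on a variety $\Yb$ with stabilizers of order prime
to $\ell$, then $\RRR\Gamma_c(\Yb)$ is a perfect complex of
$\Lambda H$-modules.
\end{theo}

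\subsection{Quasi-affine varieties}

\begin{lem}\label{quasiaffine}
Assume that $\Lambda$ is a field. Let $\Yb$ be a smooth quasi-affine variety
of pure dimension $d$. The canonical map $H^i_c(\Yb)\to H^i(\Yb)$ is zero for
$i\neq d$.
\end{lem}

\begin{proof}
Choose a dense open immersion $v:\Yb\to\Zb$ with $\Zb$ affine. The map factors
through $H^i(\Zb,v_!\Lambda)$, so it is zero for $i>d$ by
Theorem \ref{artin} (1). By Poincar\'e duality, the map vanishes in degree $i$
if and only if the cup product pairing
$H^i_c(\Yb)\times H^{2d-i}_c(\Yb)\to\Lambda$ is zero. This condition is
symmetric in $i$ and $2d-i$.
\end{proof}

\begin{rem}
This is the argument of Haastert \cite{Ha}, as completed in
\cite[lemme 12.3]{BR}. We need it only for constant coefficients.
\end{rem}

\begin{thebibliography}{SGA4}

\bibitem[Be]{Be} A.~Beilinson, \emph{How to glue perverse sheaves}, in
$K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer,
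1987, 42--51.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BDR]{BDR} C.~Bonnaf\'e, J.-F.~Dat and R.~Rouquier, \emph{Derived
categories and Deligne--Lusztig varieties II}, Ann. of Math. 185 (2017),
609--670.

\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cat\'egories d\'eriv\'ees
et vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003), 1--59.
Numbering as in arXiv:math/0201146.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie},
chapitres IV--VI, Hermann, 1968.

\bibitem[Br]{Br} M.~Brou\'e, \emph{Isom\'etries de caract\`eres et
\'equivalences de Morita ou d\'eriv\'ees}, Publ. Math. IH\'ES 71 (1990),
45--63.

\bibitem[BM]{BM} M.~Brou\'e and J.~Michel, \emph{Blocs et s\'eries de Lusztig
dans un groupe r\'eductif fini}, J. reine angew. Math. 395 (1989), 56--67.

\bibitem[CE]{CE} M.~Cabanes and M.~Enguehard, \emph{Representation theory of
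finite reductive groups}, Cambridge University Press, 2004.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite
groups of Lie type}, Cambridge University Press, 1991.

\bibitem[E1]{E1} A.~Eteve, \emph{Tilting representations of finite groups of
Lie type}, arXiv:2412.13326.

\bibitem[E2]{E2} A.~Eteve, \emph{Jordan decomposition, categorical traces and
Deligne--Lusztig theory}, arXiv:2501.04113.

\bibitem[GM]{GM} M.~Geck and G.~Malle, \emph{The character theory of finite
groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem[Ha]{Ha} B.~Haastert, \emph{Die Quasiaffinit\"at der
Deligne--Lusztig-Variet\"aten}, J. Algebra 102 (1986), 186--193.

\bibitem[IZ]{IZ} L.~Illusie and W.~Zheng, \emph{Odds and ends on finite group
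actions and traces}, Int. Math. Res. Not. (2013), 1--62; arXiv:1001.1982.

\bibitem[La]{La} G.~Laumon, \emph{Comparaison de caract\'eristiques
d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris 292
(1981), 209--212.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{On the finiteness of the number of
unipotent classes}, Invent. Math. 34 (1976), 201--213.

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Characters of reductive groups over a
finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem[Lu3]{Lu3} G.~Lusztig, \emph{A class of perverse sheaves on a partial
flag manifold}, Represent. Theory 11 (2007); arXiv:math/0610406.

\bibitem[LY]{LY} G.~Lusztig and Z.~Yun, \emph{Endoscopy for Hecke categories,
character sheaves and representations}, Forum Math. Pi 8 (2020), e12.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Finite group actions and \'etale
cohomology}, Publ. Math. IH\'ES 80 (1994), 81--94.

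\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3,
Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Zh]{Zh} W.~Zheng, \emph{Six operations and Lefschetz--Verdier formula
for Deligne--Mumford stacks}, Sci. China Math. 58 (2015); arXiv:1006.3810.

\end{thebibliography}

\end{document}
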